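\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Example}{Example}[section]

\newcommand{\esssup}{\mathop{\rm ess \, sup}\limits}
\newcommand{\mes}{\mathop{\rm mes}\nolimits}
\newcommand{\diver}{\mathop{\rm div}\nolimits}

\title[]{A short proof of Kon'kov's comparison theorems for elliptic inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\section{Introduction}

Fix a non-empty open set $\Omega \subset {\mathbb R}^n$, $n \ge 2$, and
$0 \le R_0 < R_1 \le \infty$. We write $B_r^y$ for the open ball with center $y$
and radius $r$, and set $B_r = B_r^0$, $S_r = \partial B_r$,
$$
	B_{r_0, r_1} = \{ x \in {\mathbb R}^n : r_0 < |x| < r_1 \},
	\quad
	\Omega_{r_0, r_1} = \Omega \cap B_{r_0, r_1}.
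$$
Every sphere $S_r$ with $R_0 < r < R_1$ is supposed to meet $\Omega$.

This paper concerns the problem
\begin{gather}
	\diver A (x, D u) \ge F (x, u, D u)
	\quad \mbox{in } \Omega_{R_0, R_1},
	\label{1.1}
	\\
	u = 0
	\quad \mbox{on } B_{R_0, R_1} \cap \partial \Omega.
	\label{1.2}
\end{gather}
Here the vector field $A$ is measurable, and for some $p > 1$ and $C_1, C_2 > 0$
the bounds
\begin{equation}
	\xi A (x, \xi) \ge C_1 |\xi|^p,
	\quad
	|A (x, \xi)| \le C_2 |\xi|^{p-1},
	\quad
	\xi \in {\mathbb R}^n,
	\label{1.3}
\end{equation}
hold at almost every $x \in \Omega_{R_0, R_1}$. Solutions are weak ones. That is,
for each $r \in (R_0, R_1)$ the function $u$ lies in
$W_p^1 (\Omega_{R_0, r}) \cap L_\infty (\Omega_{R_0, r})$, both $A (x, D u)$ and
$F (x, u, D u)$ lie in $L_{p/(p-1)} (\Omega_{R_0, r})$, and
\begin{equation}
	\int_{\Omega_{R_0, R_1}}
	\bigl( A (x, D u) D \varphi + F (x, u, D u) \varphi \bigr) \, dx
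	\le 0
	\label{1.4}
\end{equation}
whenever $0 \le \varphi \in C_0^\infty (\Omega_{R_0, R_1})$. The boundary
condition~\eqref{1.2} requires that, for each
$\psi \in C_0^\infty (B_{R_0, R_1})$, the product $\psi u$ be a $W_p^1$-limit of
functions from $C_0^\infty (\Omega_{R_0, R_1})$. The quantity to be estimated is
the spherical maximum
$$
	M (r; u) = \esssup_{S_r \cap \Omega} u,
	\quad
	R_0 < r < R_1,
$$
computed for the trace of $u$ and the surface measure on $S_r$.

The hypothesis on $F$ involves a number $\sigma > 1$ and two locally bounded
measurable functions $f : [R_0, R_1) \times (0, \infty) \to [0, \infty)$ and
$b : [R_0, R_1) \to [0, \infty)$. For each $r \in (R_0, R_1)$, the function
$f (r, \cdot)$ is non-decreasing and continuous from the left. With
$I_x = (|x| / \sigma, \sigma |x|) \cap (R_0, R_1)$, we require that
\begin{equation}
	F (x, t, \xi)
	\ge
	\sup_{r \in I_x} f (r, t) - |\xi|^{p-1} \inf_{r \in I_x} b (r),
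	\quad
	t > 0, \ \xi \in {\mathbb R}^n,
	\label{1.5}
\end{equation}
at almost every $x \in \Omega_{R_0, R_1}$.

Comparison of such inequalities with ordinary differential equations goes back to
Keller~\cite{Keller} and Osserman~\cite{Osserman}. In the above setting, where
radial barriers are not available, the comparison theorems are due to
Kon'kov~\cite{K10}. See also his notes~\cite{K02, K04} and, for versions
involving the geometry of $\Omega$, his papers~\cite{K14, K21}. The proof
in~\cite{K10}, the only one known to us in this generality, rests on a growth
lemma for intervals on which $M (\cdot; u)$ changes by a bounded factor. That
restriction, which is retained in~\cite[Lemma~3.1]{K12}
and~\cite[Lemma~3.3]{K22}, leads to two nested inductions over the levels of
$M (\cdot; u)$ and to a long analysis of cases.

We show that the growth lemma holds without the restriction, and that it follows
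from one energy estimate and the Gagliardo--Nirenberg inequality. It can then be
summed over a single explicit partition that does not depend on $u$. This removes
both inductions and all the cases, including the distinction between $p < 2$ and
$p \ge 2$. The maximum principle, Moser's inequality and the auxiliary monotone
operator of~\cite{K10} are not needed either.

The following ideas are borrowed. The plan of passing from a local lemma to an
integral estimate and then, by successive approximations, to the Cauchy problem is
that of~\cite{K10}, as is the use of the length scale $1 / b$. Lemma~\ref{L4.1}
is a local vanishing property of the kind obtained by the energy method of
Antontsev~\cite{Antontsev} and D\'{\i}az and V\'eron~\cite{DV}; we prove it by a
recursion of De~Giorgi's type~\cite{LU}. Its counterpart for the linear obstacle
problem is the nondegeneracy theorem of Blank and Hao~\cite[Theorem~3.9]{BH}.
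Partitioning by the levels of a primitive of the weight is a standard device for
Hardy-type inequalities; see, e.g.,~\cite{GP}.

\section{Main results}

Since $b$ and $f$ are merely measurable, a solution of equation~\eqref{2.1} below
is a function $m \in C^1 ([R_0, R_1))$ such that $|m'|^{p-2} m'$ is locally
absolutely continuous on $(R_0, R_1)$ and the equation holds almost everywhere.

\begin{Theorem}\label{T2.1}
Given $a > p - 2$ and $k > 0$, there is a constant
$\alpha = \alpha (n, p, a, k, \sigma, C_1, C_2) > 0$ with the following property.
If $u \ge 0$ solves~\eqref{1.1}, \eqref{1.2}, the function $M (\cdot; u)$ does not
decrease on $(R_0, R_1)$, and $M (R_0 + 0; u) > 0$, then the problem
\begin{gather}
	\frac{1}{r^{1+a}} \left( r^{1+a} |m'|^{p-2} m' \right)'
	+ k b (r) |m'|^{p-2} m'
	= \alpha f (r, m),
	\label{2.1}
	\\
	m (R_0) = M (R_0 + 0; u),
	\quad
	m' (R_0) = 0
	\label{2.2}
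\end{gather}
has a solution on $[R_0, R_1)$ such that $0 < m (r) \le M (r; u)$ for
$R_0 < r < R_1$.
\end{Theorem}

\begin{Theorem}\label{T2.2}
Given $a > p - 2$ and $k > 0$, there is a constant
$\alpha = \alpha (n, p, a, k, \sigma, C_1, C_2) > 0$ such that, for every $u$ as
in Theorem~$\ref{T2.1}$ and every $r \in (R_0, R_1)$,
\begin{align}
	&
	M (r; u) - M (R_0 + 0; u)
	\nonumber
	\\
	&
	\quad
	\ge
	\int_{R_0}^r
	\left(
		\frac{\alpha}{t^{1+a}}
		\int_{R_0}^t
		\xi^{1+a} e^{- k \int_\xi^t b (\zeta) \, d\zeta}
		f (\xi, M (\xi; u)) \, d\xi
	\right)^{1 / (p-1)}
	dt.
	\label{2.3}
\end{align}
\end{Theorem}

Theorems~2.1 and~2.2 of~\cite{K10} make the same assertions with $f (r, \beta m)$
and $f (\xi, \beta M (\xi; u))$ for some constant $\beta > 0$, which is taken
small there. We thus obtain them with $\beta = 1$.

\begin{Example}
No $\beta > 1$ is admissible. Take $\Omega = {\mathbb R}^n$ and $b = 0$, and let
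$F (x, t, \xi) = f (r, t)$ equal $0$ for $t \le 1$ and $1$ for $t > 1$. Then
$u \equiv 1$ is a solution, for which the left side of~\eqref{2.3} vanishes,
whereas $f (\xi, \beta M (\xi; u)) \equiv 1$ if $\beta > 1$.
\end{Example}

In the rest of the paper $u$ is as in Theorem~\ref{T2.1}, and we abbreviate
$M (r) = M (r; u)$ and $M_0 = M (R_0 + 0; u)$. If
$m : (R_0, R_1) \to [M_0, \infty)$ is non-decreasing, then $f (\xi, m (\xi))$ is
bounded on each interval $(R_0, r]$, $r < R_1$. It is also measurable: it equals
$\sup \{ f (\xi, t) : t \in E, \ t < m (\xi) \}$, where $E$ is a countable dense
set of values $t > 0$ for which $f (\cdot, t)$ is measurable. So all the integrals
of this form are well defined.

\begin{proof}[Proof of Theorem~$\ref{T2.1}$]
We deduce it from Theorem~\ref{T2.2}, with the same $\alpha$, following~\cite{K10}.
For a non-decreasing function $m \ge M_0$, define
\begin{align*}
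	z_m (t)
	&
	=
	\frac{\alpha}{t^{1+a}}
	\int_{R_0}^t
	\xi^{1+a} e^{- k \int_\xi^t b (\zeta) \, d\zeta} f (\xi, m (\xi)) \, d\xi,
	\\
	(T m) (r)
	&
	=
	M_0 + \int_{R_0}^r z_m^{1 / (p-1)} (t) \, dt.
\end{align*}
The operator $T$ preserves order, $T M_0 \ge M_0$, and $T M \le M$
by~\eqref{2.3}. Hence the iterates $T^i M_0$ increase to a non-decreasing function
$m$ with $M_0 \le m \le M$. Left continuity of $f (\xi, \cdot)$ and monotone
convergence give $m = T m$.

The function $z_m$ is locally absolutely continuous on $(R_0, R_1)$. As
$1 + a > 0$, we have $z_m (t) = O (t - R_0)$ near $R_0$, also when $R_0 = 0$.
Therefore $m$ extends to a $C^1$ function on $[R_0, R_1)$ that
satisfies~\eqref{2.2} and $|m'|^{p-2} m' = z_m$. Finally,
$(t^{1+a} z_m)' = t^{1+a} (\alpha f (t, m) - k b z_m)$ almost everywhere, which
is~\eqref{2.1}.
\end{proof}

\section{Proof of Theorem~\ref{T2.2}}

The differential inequality enters only through the next statement, which is
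established in Section~\ref{S4}. It is a form of~\cite[Lemma~3.1]{K10} with no
condition on the ratio $M (r_1) / M (r_0)$.

\begin{Lemma}\label{L3.1}
If $R_0 < r_0 < r_1 < R_1$ and
$s \in [r_1 / \sigma, \sigma r_0] \cap (R_0, R_1)$, then
\begin{equation}
	f (s, M (r_0))
	\le
	\gamma
	\left( \frac{M (r_1) - M (r_0)}{r_1 - r_0} \right)^{p-1}
	\left( \frac{1}{r_1 - r_0} + b (s) \right)
	\label{3.1}
\end{equation}
with a constant $\gamma = \gamma (n, p, C_1, C_2) > 0$.
\end{Lemma}

\begin{proof}[Proof of Theorem~$\ref{T2.2}$]
In this proof, $C$ stands for positive constants determined by $n$, $p$, $a$, $k$,
$\sigma$, $C_1$, $C_2$. Set
$$
	\nu = \frac{a - p + 2}{p - 1} > 0,
	\quad
	G (t)
	=
	\int_{R_0}^t
	\xi^{1+a} e^{- k \int_\xi^t b (\zeta) \, d\zeta} f (\xi, M (\xi)) \, d\xi,
$$
and fix $r \in (R_0, R_1)$. Since $1 + a = (1 + \nu) (p - 1)$, we have to show that
\begin{equation}
	\int_{R_0}^r t^{-1-\nu} G^{1 / (p-1)} (t) \, dt
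	\le
	C (M (r) - M_0);
	\label{3.2}
\end{equation}
this is~\eqref{2.3} with $\alpha = C^{1-p}$.

Let $\theta = \sigma^{- \nu / 2} \in (0, 1)$, and define $\rho_i > 0$ by
$$
	\rho_i^{-\nu} = r^{-\nu} + \theta^i,
	\quad
	i \in {\mathbb Z}.
$$
The intervals $J_i = (\rho_{i-1}, \rho_i]$ form a partition of $(0, r)$. From
$\rho_{i+1}^{-\nu} \ge \theta^2 \rho_{i-1}^{-\nu}$ we get
$\rho_{i+1} \le \sigma \rho_{i-1}$. Moreover,
\begin{equation}
	\int_{J_i} t^{-1-\nu} \, dt = c \, \theta^i,
	\quad
	c = \frac{1 - \theta}{\nu \theta}.
	\label{3.3}
\end{equation}
The integrand is at least $\rho_i^{-1-\nu}$ on $J_i$ and at most
$\rho_i^{-1-\nu}$ on $J_{i+1}$, so the lengths of these intervals satisfy
\begin{equation}
	\theta |J_i| \le c \, \theta^{i+1} \rho_i^{1+\nu} \le |J_{i+1}|.
	\label{3.4}
\end{equation}
Put $d_i = M (\rho_{i+1}) - M (\rho_i)$ if $\rho_i > R_0$, and $d_i = 0$
otherwise. Also put
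$$
	e_j = \sum_{i \le j} \theta^{(j - i) / 2} d_i.
$$
The $d_i$ are non-negative and their sum telescopes, whence
\begin{equation}
	\sum_{j \in {\mathbb Z}} e_j
	=
	\frac{1}{1 - \theta^{1/2}} \sum_{i \in {\mathbb Z}} d_i
	\le
	C (M (r) - M_0).
	\label{3.5}
\end{equation}

For $\xi \in J_i$ with $\xi > R_0$, apply Lemma~\ref{L3.1} on the next interval,
that is, with $r_0 = \rho_i$, $r_1 = \rho_{i+1}$ and $s = \xi$. This is allowed
because $\rho_{i+1} / \sigma \le \xi \le \rho_i$. By monotonicity
and~\eqref{3.4},
\begin{align*}
	\xi^{1+a} f (\xi, M (\xi))
	&
	\le
	\gamma
	\left( \frac{\rho_i^{1+\nu} d_i}{|J_{i+1}|} \right)^{p-1}
	\left( \frac{1}{|J_{i+1}|} + b (\xi) \right)
	\\
	&
	\le
	C (\theta^{-i} d_i)^{p-1}
	\left( \frac{1}{|J_i|} + b (\xi) \right).
\end{align*}
Now let $t \in J_j$, $t > R_0$. Since $k b (\xi) e^{- k \int_\xi^t b}$ is the
derivative of $e^{- k \int_\xi^t b}$ in $\xi$, we have
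$$
	\int_{J_i \cap (R_0, t)}
	\left( \frac{1}{|J_i|} + b (\xi) \right)
	e^{- k \int_\xi^t b (\zeta) \, d\zeta} \, d\xi
	\le
	1 + \frac{1}{k}.
$$
For $i \le j$, the definition of $e_j$ gives
$\theta^{-i} d_i \le \theta^{(j - i) / 2} \theta^{-j} e_j$. Therefore
$$
	G (t)
	\le
	C \sum_{i \le j} (\theta^{-i} d_i)^{p-1}
	\le
	C (\theta^{-j} e_j)^{p-1}.
$$
By~\eqref{3.3}, the interval $J_j$ contributes at most $C e_j$ to the integral
in~\eqref{3.2}. Summing over $j$ and using~\eqref{3.5}, we arrive at~\eqref{3.2}.
\end{proof}

\section{Proof of Lemma~\ref{L3.1}}\label{S4}

We use the Gagliardo--Nirenberg inequality~\cite{Nirenberg} in the following form.
For $p > 1$ and every $w \in W_p^1 ({\mathbb R}^n)$ with compact support,
\begin{equation}
	\| w \|_{L_p}
	\le
	C (n, p) \, \| D w \|_{L_p}^{1 - \tau} \, \| w \|_{L_1}^{\tau},
	\quad
	\tau = \frac{p}{p + n (p - 1)} \in (0, 1).
	\label{4.1}
\end{equation}

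\begin{Lemma}\label{L4.1}
Let $v \in W_p^1 (B_1)$ satisfy $0 \le v \le 1$ and be positive on a subset of
$B_{1/2}$ of positive measure. Suppose that, for some $\mu \ge 0$ and $K > 0$,
\begin{equation}
	\int_{B_1} \eta^p (|D v|^p + \mu v) \, dx
	\le
	K \int_{B_1} (|D \eta| + \eta)^p v^p \, dx
	\label{4.2}
\end{equation}
whenever $0 \le \eta \in C_0^\infty (B_1)$. Then $\mu \le C (n, p, K)$.
\end{Lemma}

\begin{proof}
For $j = 0, 1, \ldots$, let $U_j = B_{(1 + 2^{-j}) / 2}$ and
$Y_j = \int_{U_j} v^p \, dx$. Choose $\eta \in C_0^\infty (U_j)$ with
$0 \le \eta \le 1$, $\eta = 1$ on $U_{j+1}$ and $|D \eta| \le 2^{j+3}$. The
function $w = \eta^p v$ satisfies $|D w| \le \eta |D v| + p |D \eta| v$,
so~\eqref{4.2} yields
$$
	\| D w \|_{L_p}^p + \mu \| w \|_{L_1} \le C 2^{j p} Y_j,
$$
where $C = C (n, p, K)$. Put $\delta = (p - 1) \tau > 0$ and
$Q = 2^{p (1 + \delta) / \delta}$. Since $Y_{j+1} \le \| w \|_{L_p}^p$,
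inequality~\eqref{4.1} gives
\begin{equation}
	\mu^{p \tau} Y_{j+1}
	\le
	C (2^{j p} Y_j)^{1 + \delta}
	=
	C (Q^j Y_j)^\delta \, Y_j.
	\label{4.3}
\end{equation}
As $Y_j \ge \int_{B_{1/2}} v^p \, dx > 0$, the sequence $Q^j Y_j$ tends to
infinity, and so attains its minimum at some index $j$. For that index,
$Q^j Y_j \le Y_0 \le \mes B_1$ and $Y_j \le Q Y_{j+1}$. Hence~\eqref{4.3} shows
that $\mu^{p \tau} \le C Q (\mes B_1)^\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{L3.1}$]
Write $\ell = r_1 - r_0$ and $\Delta = M (r_1) - M (r_0)$. It suffices to prove that
\begin{equation}
	f (s, M (r_0)) \le \gamma \, \ell^{-p} \Delta^{p-1}
	\quad
	\mbox{if } \ell b (s) \le 1.
	\label{4.4}
\end{equation}
Indeed, in general we cut $[r_0, r_1]$ into $N$ equal parts, where
$\ell b (s) < N \le \ell b (s) + 1$. On one of them $M$ grows by at most
$\Delta / N$. Applying~\eqref{4.4} to that part and using monotonicity, we get
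$f (s, M (r_0)) \le \gamma N \ell^{-p} \Delta^{p-1}$, which implies~\eqref{3.1}.

So let $\ell b (s) \le 1$. Extend $u$ by zero outside $\Omega$; by~\eqref{1.2},
the extension lies in $W_{p, loc}^1 (B_{R_0, R_1})$. Fix $t \in (0, M (r_0))$ and
set
$$
	w = (u - t)_+,
	\quad
	L = M (r_1) - t,
	\quad
	h = \frac{\ell}{2},
	\quad
	\rho = \frac{r_0 + r_1}{2}.
$$
On almost every sphere the trace of $u$ agrees with $u$, so $0 \le w \le L$ almost
everywhere in $B_{r_0, r_1}$. Next, there is a point $y \in S_\rho$ such that
$w > 0$ on a subset of $B_{h/2}^y$ of positive measure. Otherwise we would have
$u \le t$ almost everywhere near $S_\rho$, and then $M (\rho) \le t < M (r_0)$,
contrary to the monotonicity of $M$. Note that $B_h^y \subset B_{r_0, r_1}$.

Let $0 \le \eta \in C_0^\infty (B_h^y)$. The function $\varphi = \eta^p w$ is
admissible in~\eqref{1.4}. To see this, use~\eqref{1.2} to find
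$u_i \in C_0^\infty (\Omega_{R_0, R_1})$ converging to $u$ in $W_p^1 (B_h^y)$. The
functions $\eta^p (u_i - t)_+$ are non-negative, Lipschitz and compactly supported
in $\Omega \cap B_h^y$, hence admissible by mollification. They converge to
$\varphi$ in $W_p^1$, which is enough because $A (x, D u)$ and $F (x, u, D u)$ lie
in $L_{p/(p-1)} (\Omega \cap B_h^y)$.

Almost everywhere on $\{ w = 0 \}$, both $\varphi$ and $D \varphi$ vanish. At
almost every point $x$ of $B_h^y \cap \{ w > 0 \}$ we have $u > t$, $D u = D w$
and $s \in I_x$, so that
$$
	F (x, u, D u) \ge f (s, t) - b (s) |D w|^{p-1}
$$
by~\eqref{1.5}. Thus~\eqref{1.4} and~\eqref{1.3} give
$$
	\int \eta^p \bigl( C_1 |D w|^p + f (s, t) w \bigr) \, dx
	\le
	\int \bigl( p C_2 |D \eta| + b (s) \eta \bigr) \, w \, (\eta |D w|)^{p-1} \, dx.
$$
Since $b (s) \le 1 / h$, Young's inequality turns this into
$$
	\int \eta^p \bigl( |D w|^p + f (s, t) w \bigr) \, dx
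	\le
	K \int \left( |D \eta| + \frac{\eta}{h} \right)^p w^p \, dx
$$
with $K = K (p, C_1, C_2)$. Consequently, $v (x) = w (y + h x) / L$ satisfies all
the assumptions of Lemma~\ref{L4.1} with $\mu = h^p L^{1-p} f (s, t)$. We conclude
that
$$
	f (s, t) \le \gamma \, \ell^{-p} (M (r_1) - t)^{p-1},
	\quad
	\gamma = \gamma (n, p, C_1, C_2).
$$
Letting $t$ increase to $M (r_0)$ and using the left continuity of $f (s, \cdot)$,
we obtain~\eqref{4.4}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Antontsev}
S.~N.~Antontsev,
On the localization of solutions of nonlinear degenerate elliptic and parabolic
equations,
Soviet Math. Dokl. 24 (1981), 420--424.

\bibitem{BH}
I.~Blank, Z.~Hao,
The mean value theorem and basic properties of the obstacle problem for divergence
form elliptic operators,
arXiv:1302.2952.

\bibitem{DV}
J.~I.~D\'{\i}az, L.~V\'eron,
Local vanishing properties of solutions of elliptic and parabolic quasilinear
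equations,
Trans. Amer. Math. Soc. 290 (1985), 787--814.

\bibitem{GP}
A.~Gogatishvili, L.~Pick,
Discretization and anti-discretization of rearrangement-invariant norms,
Publ. Mat. 47 (2003), 311--358.

\bibitem{Keller}
J.~B.~Keller,
On solutions of $\Delta u = f (u)$,
Comm. Pure Appl. Math. 10 (1957), 503--510.

\bibitem{K02}
A.~A.~Kon'kov,
Comparison theorems for elliptic inequalities with a non-linearity in the
principal part,
Russian Math. Surveys 57:3 (2002), 599--600.

\bibitem{K04}
A.~A.~Kon'kov,
Comparison theorems for elliptic divergence inequalities containing terms with
lower derivatives,
Russian Math. Surveys 59:5 (2004), 961--962.

\bibitem{K10}
A.~A.~Kon'kov,
On comparison theorems for elliptic inequalities,
arXiv:1009.0705.

\bibitem{K12}
A.~A.~Kon'kov,
On solutions of quasilinear elliptic inequalities containing terms with
lower-order derivatives,
arXiv:1212.6603.

\bibitem{K14}
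A.~A.~Kon'kov,
On comparison theorems for quasi-linear elliptic inequalities with a special
account of the geometry of the domain,
Izv. Math. 78:4 (2014), 758--808.

\bibitem{K21}
A.~A.~Kon'kov,
Comparison theorems for elliptic inequalities with lower-order derivatives that
take into account the geometry of the domain,
Dokl. Math. 104:2 (2021), 250--253.

\bibitem{K22}
A.~A.~Kon'kov,
On blow-up conditions for solutions of differential inequalities with
$\varphi$-Laplacian,
arXiv:2212.13493.

\bibitem{LU}
O.~A.~Ladyzhenskaya, N.~N.~Ural'tseva,
Linear and quasilinear elliptic equations,
Academic Press, New York, 1968.

\bibitem{Nirenberg}
L.~Nirenberg,
On elliptic partial differential equations,
Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

\bibitem{Osserman}
R.~Osserman,
On the inequality $\Delta u \ge f (u)$,
Pacific J. Math. 7 (1957), 1641--1647.

\end{thebibliography}

\end{document}
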